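# Invertibility of Sobolev mappings under a degenerate differential inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovalev and Onninen, and then Kovalev, Onninen and Rajala, proved inverse function theorems for $W^{1,n}$ mappings satisfying $\langle Df\,\xi,\xi\rangle\ge\delta|Df\,\xi||\xi|$ with a constant $\delta>-1$. We allow $\delta=\delta(x)$ to approach $-1$, assuming only that $K_I/(1+\delta)^{n-1}$ is locally integrable. For $n\ge3$ we also weaken the Sobolev hypothesis. In the plane we obtain global injectivity with no condition at infinity. The results follow from a resolvent criterion whose exponents are sharp in the plane.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a domain, $n\ge2$, and $f_\lambda(x)=f(x)+\lambda x$. Put
$$\mathcal M_n(\delta)=\{A\in\mathbb R^{n\times n}:\langle A\xi,\xi\rangle\ge\delta|A\xi||\xi|\ \text{ for all }\xi\in\mathbb R^n\}.$$
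If $\det A>0$, put
$$E_q(A)=\|A^{-1}\|^q\det A,\qquad K_I(A)=E_n(A).$$
Thus $K_I$ is the inner distortion. We set $K_I(0)=1$. A Sobolev map has *finite distortion* if at almost every point either $\det Df>0$ or $Df=0$. A map is *light* if its fibres are totally disconnected.

### Previous results

The main theorem of Kovalev and Onninen [KO] states that a nonconstant quasiregular map with $Df\in\mathcal M_n(\delta)$ a.e., for a constant $\delta>-1$, is a local homeomorphism. It is a homeomorphism if $\Omega=\mathbb R^n$. They also treat maps with sufficiently integrable outer distortion. The strongest extension known to us is the following.

**Theorem** (Kovalev–Onninen–Rajala [KOR, Theorem 1.1]). *Let $f\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^n)$ be nonconstant and of finite distortion, with $K_I(Df)\in L^1_{\rm loc}$. If $Df\in\mathcal M_n(\delta)$ a.e. for a constant $\delta>-1$, then $f$ is a local homeomorphism.*

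The uniform bound on $\delta$ makes $(Df_\lambda)^{-1}$ bounded. It cannot simply be omitted, since $z\mapsto z^2$ satisfies the inclusion with $\delta(z)>-1$ almost everywhere.

### New results

Let $\mathcal A(\Omega)$ be the class of continuous maps $f\in W^{1,n-1}_{\rm loc}(\Omega;\mathbb R^n)$ with $\operatorname{cof}Df\in L^{n/(n-1)}_{\rm loc}$. It contains all $W^{1,n}_{\rm loc}$ maps of finite distortion, since these are continuous by the Vodop'yanov–Gol'dshtein theorem (see [IM]). For $n\ge3$ it is not contained in $W^{1,n}_{\rm loc}$.

**Theorem 1.** *Let $f\in\mathcal A(\Omega)$ be nonconstant and of finite distortion. Let $\delta:\Omega\to(-1,1]$ be measurable, and suppose that*
$$Df(x)\in\mathcal M_n(\delta(x))\ \text{ a.e.},\qquad \frac{K_I(Df)}{(1+\delta)^{n-1}}\in L^1_{\rm loc}(\Omega).\tag{1}$$
*Then $f$ is a local homeomorphism. If $\Omega=\mathbb R^n$, then $f$ is injective in each of the following cases:*

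- *(a) $n=2$;*
- *(b) $f$ is quasiregular, in which case it is also surjective;*
- *(c) $1+\delta(x)\ge\omega(|x|)^2$ for a.e. $|x|>R_0$, where $\omega$ is positive and continuous on $[R_0,\infty)$ and $\int_{R_0}^\infty\omega=\infty$.*

In particular, both conclusions of the main theorem of [KO] hold when the constant $\delta>-1$ is replaced by any function with $(1+\delta)^{1-n}\in L^1_{\rm loc}$. The theorem of [KOR] is the special case of constant $\delta$ and $f\in W^{1,n}_{\rm loc}$.

Theorem 1 rests on a criterion that makes no assumption on the distortion of $f$ itself.

**Theorem 2.** *Let $f\in\mathcal A(\Omega)$, and suppose that for a.e. $x$ the matrix $Df(x)$ has no eigenvalue in $(-\infty,0)$. Assume one of the following:*

- *(R1) $\sup_{a\le\lambda\le b}E_{2n-1}(Df+\lambda I)\in L^1_{\rm loc}(\Omega)$ whenever $0<a\le b<\infty$;*
- *(R2) $E_{2n}(Df+\lambda I)\in L^1_{\rm loc}(\Omega)$ for every $\lambda>0$.*

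*Then $f_\lambda$ is a sense-preserving local homeomorphism for every $\lambda>0$. Moreover, $f$ is a local homeomorphism if and only if it is light.*

For $n=2$, neither exponent can be lowered, and $L^1$ cannot be replaced by weak $L^1$. In every dimension, $L^1$ in (1) cannot be replaced by $L^p$ with $p<1$. These facts are shown in Section 7. We do not determine the best power of $1+\delta$ in (1), or the best exponents in Theorem 2 for $n\ge3$.

Case (a) of Theorem 1 uses a purely topological result.

**Theorem 3.** *Let $g:\mathbb R^2\to\mathbb R^2$ and $\varepsilon>0$. If $g+t\,\mathrm{id}$ is a sense-preserving local homeomorphism for all $|t|<\varepsilon$, then $g$ is injective and has convex image.*

This is a counterpart, without derivatives, of the planar spectral injectivity theorems of Fessler [F], Gutierrez [G] and Fernandes–Gutierrez–Rabanal [FGR]. Those theorems require differentiability everywhere.

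### Method

The deformation $f_\lambda$ is taken from [KO], which builds on an idea of Kirchheim and Székelyhidi [KS]. In [KO] one shows that a fixed branch point persists as $\lambda$ varies. We instead consider the last parameter $T(s)$ for which $f_\lambda$ has a branch point in a ball of radius $s$. This function is monotone, but our estimates force $T'=+\infty$ almost everywhere. This use of monotonicity is in the spirit of Struwe's trick [S].

Sums over fibres, used in Section 3, are a standard tool for quasiregular maps [R]. The lifting of spherical caps in Section 5 goes back to Zorich [Z]; compare also [KOR]. The proof of Theorem 3 is inspired by the half-Reeb component arguments of [G, FGR].

## 2. Two topological lemmas

The branch set $B_g$ is the set of points where $g$ is not a local homeomorphism. We use the following facts about a continuous, discrete and open map $g$ of a domain [R, §I.4]:

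- The local index $i(x,g)$ is nonzero and has constant sign.
- We have $|i(x,g)|=1$ exactly when $x\notin B_g$.
- The degree $\deg(g,D,z)$ is the sum of the indices over $D\cap g^{-1}(z)$.

The next two lemmas adapt an argument of Väisälä presented in [KO, Proposition 7].

**Lemma 4.** *Let $D$ be bounded and open, and let $y\in D$. Let $g,h:\overline D\to\mathbb R^n$ be continuous, with $h$ a local homeomorphism in $D$. Suppose that*
$$|g-g(y)|\ge\ell>0\ \text{ on }\partial D,\qquad |h-g|\le\ell/4\ \text{ on }\overline D.$$
*Let $U$ be the component of $\{x\in D:|g(x)-g(y)|<\ell/2\}$ containing $y$. Then $h$ maps some domain $V$ with $U\subset V\subset D$ homeomorphically onto $B(g(y),3\ell/4)$. Moreover, $|\deg(g,U,g(y))|\le1$.*

*Proof.* Let $V$ be the component of $\{x\in D:|h(x)-g(y)|<3\ell/4\}$ containing $U$. Since $|h-g(y)|\ge3\ell/4$ on $\partial D$, the map $h:V\to B(g(y),3\ell/4)$ is a proper local homeomorphism. It is therefore a covering, and hence a homeomorphism.

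On $\partial U$ we have $|g-g(y)|=\ell/2>|h-g|$. Thus $\deg(g,U,g(y))=\deg(h,U,g(y))\in\{0,\pm1\}$. ∎

**Lemma 5.** *Suppose that local homeomorphisms $g_j:\Omega\to\mathbb R^n$ converge locally uniformly to a light map $f$. Then $f$ is a local homeomorphism. If all $g_j$ are injective, so is $f$.*

*Proof.* Compact totally disconnected sets are zero-dimensional. Hence every $y$ has arbitrarily small neighbourhoods $D\Subset\Omega$ with $\ell=\min_{\partial D}|f-f(y)|>0$. Lemma 4 applies to $f$ and $g_j$ on $D$ for large $j$.

Suppose the $g_j$ are injective and $f(y)=f(y')$ with $y'\ne y$. Choose $D$ with $y'\notin D$. For large $j$ we get $g_j(y')\in B(f(y),3\ell/4)\subset g_j(D)$, a contradiction. This proves the second assertion.

In general, Lemma 4 gives a fixed domain $U\ni y$ on which $g_j$ is injective for all large $j$. So $f$ is injective on $U$, and invariance of domain finishes the proof. ∎

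## 3. A lower growth estimate

In this section $g\in\mathcal A(\Omega)$ and $J=\det Dg>0$ a.e. Note that $J\le\|\operatorname{cof}Dg\|^{n/(n-1)}\in L^1_{\rm loc}$.

By the area formula [H], there is a Borel set $G\subset\Omega$ of full measure, on which $J>0$, such that for Borel $\psi\ge0$
$$\int_{\mathbb R^n}\psi_*\,dz=\int_\Omega\psi J\,dx,\qquad\text{where }\ \psi_*(z)=\sum_{x\in G\cap g^{-1}(z)}\psi(x).\tag{2}$$
In particular, preimages of null sets are null.

The divergence identity of Müller, Qi and Yan [MQY] holds for maps in $W^{1,n-1}$ with cofactor matrix in $L^{n/(n-1)}$. It states that
$$\int\eta\,(\operatorname{div}Y)(g)\,J\,dx=-\int\langle Y(g),(\operatorname{cof}Dg)\nabla\eta\rangle\,dx$$
for $Y\in C_c^1(\mathbb R^n;\mathbb R^n)$ and $\eta\in C_c^\infty(\Omega)$. By approximation it holds for compactly supported Lipschitz $\eta$. Since $\operatorname{cof}Dg=J\,(Dg)^{-T}$, formula (2) turns it into
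$$\eta_*\in W^{1,1}(\mathbb R^n),\qquad\nabla\eta_*=\big((Dg)^{-T}\nabla\eta\big)_*.\tag{3}$$

**Lemma 6.** *If $g$ is injective on an open set $D$, then $u=(g|_D)^{-1}$ belongs to $W^{1,1}_{\rm loc}(g(D))$. For a.e. $z\in g(D)$ we have $u(z)\in G$ and $Du(z)=Dg(u(z))^{-1}$.*

*Proof.* Fix a ball $D'\Subset D$. For $\eta$ supported in $D$, we have $\eta_*=(\eta 1_G)\circ u$ on the domain $g(D')$. Take $\eta=1$ on $D'$. By (3), $1_G\circ u$ is a.e. constant on $g(D')$, and by (2) the constant is $1$. Now take $\eta$ equal to a coordinate function on $D'$ and use (3) again. ∎

**Lemma 7.** *Suppose that $E_q(Dg)\in L^1_{\rm loc}$ for some $q>n$. Then $g$ is discrete and open. For every $y\in\Omega$ and all sufficiently small $r>0$,*
$$\min_{|x-y|=r}|g(x)-g(y)|^{q-n}\ \ge\ c(n,q)\,r^q\Big(\int_{B(y,r)}E_q(Dg)\Big)^{-1}.\tag{4}$$

*Proof.* Let $\phi\ge0$ be Lipschitz with compact support in $\Omega$. Put
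$$H_\phi=\big((\phi^q)_*\big)^{1/q},\qquad P=\big((\|(Dg)^{-1}\|^q|\nabla\phi|^q)_*\big)^{1/q}.$$
By (2), $P\in L^q$. By (3) and Hölder's inequality for sums,
$$|\nabla(\phi^q)_*|\le qH_\phi^{q-1}P.$$
Apply the chain rule to $((\phi^q)_*+\epsilon)^{1/q}$ and let $\epsilon\to0$. This gives $H_\phi\in W^{1,q}(\mathbb R^n)$ and $|\nabla H_\phi|\le P$. Consequently, for Borel sets $Z$,
$$\int_Z|\nabla H_\phi|^q\le\int_{g^{-1}(Z)}|\nabla\phi|^qE_q(Dg).\tag{5}$$
No bound on the multiplicity of $g$ has been used.

Since $q>n$, we may take $H_\phi$ continuous. It vanishes outside the compact set $g(\operatorname{supp}\phi)$. Also
$$H_\phi(g(x))\ge\phi(x)\quad\text{for every }x\in\Omega.\tag{6}$$
Indeed, (6) holds a.e. because preimages of null sets are null, and both sides are continuous.

*Openness.* Let $U$ be open and $x\in U$. Choose $\phi$ supported in $U$ with $\phi(x)>0$. Then $\{H_\phi>0\}$ is a neighbourhood of $g(x)$ contained in $g(U)$.

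*Discreteness.* Let $\phi=1$ on a ball $B\Subset\Omega$, and let $x_1,\dots,x_k\in B$ be distinct points with the same image. Choose functions $0\le\phi_i\le\phi$ with disjoint supports and $\phi_i(x_i)=1$. Then $\sum_iH_{\phi_i}^q\le H_\phi^q$ a.e., and hence everywhere. By (6), $k\le\max H_\phi^q<\infty$.

*The estimate.* Choose $R$ so that $\overline B(y,2R)\subset\Omega$ contains no other preimage of $g(y)$. Let $\rho>0$ be the minimum of $|g-g(y)|$ on $\{R\le|x-y|\le2R\}$. Take $r<R$ so small that $|g-g(y)|<\rho$ on $\overline B(y,r)$.

Let $\phi$ be the piecewise linear function of $|x-y|$ that equals $0$ on $[0,r/2]$, equals $1$ on $[r,R]$, and equals $0$ on $[2R,\infty)$. Fix $x$ with $|x-y|=r$ and put $d=|g(x)-g(y)|\in(0,\rho)$. We have $H_\phi(g(y))=0$ and $H_\phi(g(x))\ge1$. The preimage of $B(g(y),d)$ misses the outer annulus. So Morrey's inequality and (5) give
$$1\le Cd^{q-n}\int_{B(g(y),d)}|\nabla H_\phi|^q\le Cd^{q-n}(2/r)^q\int_{B(y,r)}E_q(Dg).\qquad∎$$

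## 4. Proof of Theorem 2

The entries of $\operatorname{cof}Df_\lambda$ are linear combinations of minors of $Df$ of order at most $n-1$. All these minors lie in $L^{n/(n-1)}_{\rm loc}$, so $f_\lambda\in\mathcal A(\Omega)$. For a.e. $x$, the monic polynomial $\det(Df(x)+\lambda I)$ has no positive root, so it is positive for $\lambda>0$. By Lemma 7, $f_\lambda$ is discrete and open for every $\lambda>0$.

**Step 1. The set $\{(x,\lambda):x\in B_{f_\lambda}\}$ is closed in $\Omega\times(0,\infty)$.**

Suppose $f_\lambda$ is injective on a closed ball $\overline D$ centred at $y$. For $(x,\mu)$ near $(y,\lambda)$,
$$\deg(f_\mu,D,f_\mu(x))=\deg(f_\lambda,D,f_\lambda(y))=\pm1.$$
The indices of $f_\mu$ are nonzero and of one sign. Hence $i(x,f_\mu)=i(y,f_\lambda)=\pm1$.

**Step 2. Locally there are no branch points for large $\lambda$.**

Fix $\overline B(x_0,2R)\subset\Omega$ and put $\Lambda=2R^{-1}\max_{\overline B(x_0,2R)}|f|$. If $\lambda>\Lambda$, $|x-x_0|\le R$ and $|w-x_0|=2R$, then $|f(w)-f(x)|<\lambda|w-x|$. Hence $\deg(f_\lambda,B(x_0,2R),f_\lambda(x))=1$, and so $i(x,f_\lambda)=1$.

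**Step 3. The last branching time.**

Suppose that $x_0\in B_{f_{\lambda_0}}$ for some $\lambda_0>0$. With $R$ and $\Lambda$ as in Step 2, define
$$T(s)=\max\{\lambda\ge\lambda_0:B_{f_\lambda}\cap\overline B(x_0,s)\ne\varnothing\},\qquad0<s<R.$$
By Steps 1 and 2 the maximum exists. The function $T$ is nondecreasing, with values in $[\lambda_0,\Lambda]$.

Fix $s$, put $g=f_{T(s)}$, and choose $y=y_s\in B_g\cap\overline B(x_0,s)$. For small $r$, the point $y$ is the only preimage of $g(y)$ in $\overline B(y,r)$. Put
$$\ell(r)=\min_{|x-y|=r}|g(x)-g(y)|,\qquad t=\frac{\ell(r)}{4r},\qquad h(x)=g(x)+t(x-y).$$
Then $|h-g|\le\ell(r)/4$ on $\overline B(y,r)$. If $h$ were a local homeomorphism in $B(y,r)$, Lemma 4 would give $|i(y,g)|\le1$, which is false. Since $h$ and $f_{T(s)+t}$ differ by a constant, $f_{T(s)+t}$ has a branch point in $B(y,r)$.

This has two consequences. First, $|y_s-x_0|=s$, for otherwise a small $r$ would contradict the maximality of $T(s)$. Second, $T(s+r)\ge T(s)+t$. By (4), for all small $r$,
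$$\frac{T(s+r)-T(s)}{r}\ \ge\ \frac{\ell(r)}{4r^2}\ \ge\ c\left(r^{q-2n}\int_{B(y_s,r)}E_q(Df_{T(s)})\right)^{-1/(q-n)}.\tag{7}$$
Here $q=2n-1$ under (R1), and $q=2n$ under (R2).

**Step 4. The contradiction.**

Under (R2), the right side of (7) tends to $\infty$ as $r\to0$, for every $s$.

Under (R1), put $W=\sup_{\lambda_0\le\lambda\le\Lambda}E_{2n-1}(Df_\lambda)$. Since $W\in L^1_{\rm loc}$ and $n>1$, the set
$$X=\Big\{y:\ \limsup_{r\to0}\frac1r\int_{B(y,r)}W>0\Big\}$$
satisfies $\mathcal H^1(X)=0$ [EG, §2.4.3]. Its image under $y\mapsto|y-x_0|$ is therefore a null set. As $|y_s-x_0|=s$, we have $y_s\notin X$ for a.e. $s$. For these $s$ the right side of (7) again tends to $\infty$.

In both cases, the bounded monotone function $T$ has infinite right derivative almost everywhere. This contradicts Lebesgue's differentiation theorem.

Thus $f_\lambda$ is a local homeomorphism for every $\lambda>0$. Its index is $+1$, because the index is locally constant in $\lambda$ by Step 1 and equals $1$ for large $\lambda$ by Step 2. If $f$ is light, Lemma 5 shows that it is a local homeomorphism. The converse is clear. ∎

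## 5. The local part of Theorem 1

**Lemma 8.** *Let $n\ge3$. Let $g_j\in\mathcal A(\Omega)$ be local homeomorphisms with $\det Dg_j>0$ a.e. and with $K_I(Dg_j)$ bounded in $L^1_{\rm loc}$. If $g_j\to f$ locally uniformly and $f$ is nonconstant, then $f$ is light.*

*Proof.* Suppose that a fibre, say $F=f^{-1}(0)$, contains a nondegenerate continuum $\Gamma$. We may assume that $\Gamma$ contains a point $x_0\in\Omega\cap\partial F$. This is automatic if $F$ has empty interior. Otherwise, join an interior point of $F$ to a point of $\Omega\setminus F$ by an arc, and let $\Gamma$ be the maximal initial subarc in $F$.

Choose $B=B(x_0,r)\Subset\Omega$ with $\Gamma\not\subset B$, and choose $x_1\in B(x_0,r/2)$ with $f(x_1)\neq0$. Put $b=|f(x_1)|/2$ and let $0<a<b$. Fix $g=g_j$ with $|g|<a$ on $\Gamma$ and $|g(x_1)|>b$.

For $a<t<b$, let $S_t=\partial B(0,t)$, and let $p$ be the first point of $[x_0,x_1]$ with $|g(p)|=t$. Consider open caps $Q\subset S_t$ centred at $g(p)$, including the complement of the antipode. A *lift* of $Q$ is a continuous map $u:Q\to B$ with $g\circ u=\mathrm{id}$ and $u(g(p))=p$. Small caps have lifts, and lifts are unique.

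*Claim: some cap has a lift whose image has diameter at least $r/4$.*

Suppose not, and let $Q$ be the largest cap with a lift $u$. Then $u(Q)\subset B(x_0,3r/4)$. Since $n\ge3$, each $z\in\partial Q$ has arbitrarily small neighbourhoods that meet $Q$ in connected sets. The cluster set of $u$ at $z$ is therefore a nonempty connected subset of the discrete set $g^{-1}(z)$. So $u$ extends continuously to $\overline Q$. A continuous section of a local homeomorphism over a compact set extends to a neighbourhood of that set. Maximality of $Q$ thus forces $\overline Q=S_t$.

Now $u(S_t)$ is a topological sphere in $B$. By the Jordan–Brouwer theorem it is the boundary of a domain $D\subset B$. Since $g$ is open, $|g|<t$ in $D$. Let $N$ be a neighbourhood of $p$ that $g$ maps homeomorphically onto a ball. The set $N^-=N\cap\{|g|<t\}$ is connected and meets $D$. Hence $\Gamma\cup[x_0,p)\cup N^-$ is connected and meets $D$. It misses $\partial D$, because $|g|<t$ on it. So $\Gamma\subset D\subset B$, a contradiction. The claim is proved.

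Put $P=(1_B\|(Dg)^{-1}\|^n)_*$, so that $\int P=\int_BK_I(Dg)$. Write $B$ as a countable union of balls on which $g$ is injective. By Lemma 6, the corresponding inverse branches are in $W^{1,n}$ and satisfy $\|Du\|^n\le P$ a.e. Every lift agrees locally with one of these branches. By Fubini's theorem, for a.e. $t$ every lift is in $W^{1,n}(Q)$, with tangential derivative bounded by $P^{1/n}$.

We apply Morrey's inequality in dimension $n-1$. Its constant does not depend on the aperture of $Q$, since each point of $Q$ lies, together with the centre, in a subcap smaller than a hemisphere. The claim gives
$$(r/4)^n\le C(n)\,t\int_{S_t}P\,d\mathcal H^{n-1}\qquad\text{for a.e. }t\in(a,b).$$
Dividing by $t$ and integrating, we obtain
$$(r/4)^n\log\frac ba\le C(n)\sup_j\int_BK_I(Dg_j).$$
This is impossible for small $a$. ∎

**Proof of the local assertion of Theorem 1.** We recall the matrix estimates of [KO, Lemma 10]. Let $A\in\mathcal M_n(\delta)$ with $\delta>-1$, where $\det A>0$ or $A=0$. Put $m=\sqrt{1-\min(\delta,0)^2}$, so that $(1+\delta)/2\le m^2\le m$. For $\lambda>0$, expanding $|A\xi+\lambda\xi|^2$ gives
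$$m\max(|A\xi|,\lambda|\xi|)\le|(A+\lambda I)\xi|\le2\max(|A\xi|,\lambda|\xi|).$$
So $A$ has no negative eigenvalue. The min–max formula for singular values then gives
$$\|(A+\lambda I)^{-1}\|\le\frac1{\lambda m},\qquad K_I(A+\lambda I)\le(2/m)^{n-1}K_I(A).\tag{8}$$

Put $w=4^{n-1}K_I(Df)(1+\delta)^{1-n}$, which is locally integrable by (1). Since $E_{2n-1}(A)=\|A^{-1}\|^{n-1}K_I(A)$, it follows from (8) that a.e., simultaneously for all $\lambda>0$,
$$K_I(Df_\lambda)\le w,\qquad E_{2n-1}(Df_\lambda)\le\lambda^{1-n}w.$$
Thus (R1) holds, and by Theorem 2 it remains to show that $f$ is light.

For $n\ge3$, apply Lemma 8 to $f_{1/j}$. For $n=2$ we have $f\in W^{1,2}_{\rm loc}$. A nonconstant planar $W^{1,2}_{\rm loc}$ map with locally integrable distortion is discrete and open by the theorem of Iwaniec and Šverák [IS], and hence light. ∎

## 6. Global injectivity

Let $g:\mathbb R^n\to\mathbb R^n$ be a local homeomorphism and $p\in\mathbb R^n$. Let $\Sigma_p$ be the set of $z$ for which the segment $[g(p),z]$ lifts to a path starting at $p$, and let $u_p(z)$ be the endpoint of this lift. Standard path lifting shows that $\Sigma_p$ is open and star-shaped, and that $u_p$ is a continuous inverse branch of $g$. If $[g(p),z)\subset\Sigma_p$ but $z\notin\Sigma_p$, then $|u_p|\to\infty$ along this segment, since a finite cluster point would allow the lift to continue.

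We will use the following observation:
$$\text{if every }\Sigma_p\text{ is convex, then }g\text{ is injective and has convex image.}\tag{9}$$
Indeed, the relation $p'\in u_p(\Sigma_p)$ is reflexive and symmetric, and convexity makes it transitive. Its classes are open. So $u_p(\Sigma_p)=\mathbb R^n$.

### Proof of Theorem 3

Suppose some $\Sigma=\Sigma_p$ is not convex. After translations, $p=0=g(p)$. Write $u=u_p$.

There are $a,b\in\Sigma$ with $[a,b]\not\subset\Sigma$. They are linearly independent because $\Sigma$ is star-shaped. Multiply both by a number slightly larger than $1$. The closed triangle $\Delta$ with vertices $0,a,b$ then has an interior point outside $\Sigma$, while the compact set $F=\Delta\setminus\Sigma$ misses $[0,a]\cup[0,b]$.

Consequently, for all unit vectors $e$ in a short open arc $\mathcal E$ about the outer normal to $[a,b]$,
$$0<c_e:=\min_{z\in F}\langle z,e\rangle<\min(\langle a,e\rangle,\langle b,e\rangle).$$
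Put $\Delta_e=\{z\in\Delta:\langle z,e\rangle<c_e\}\subset\Sigma$. Let $e^\perp$ be $e$ rotated by $\pi/2$.

**Step 1. The function $\langle u,e\rangle$ is bounded on $\Delta_e$.**

Suppose that $v=\kappa\langle u,e\rangle$ is unbounded above on $\Delta_e$, where $\kappa\in\{\pm1\}$. Let $s_0$ be the maximum of $v$ on $[0,a]\cup[0,b]$. For $s>s_0$ define
$$\varphi(s)=\min\{\langle z,e\rangle:z\in\Delta_e,\ v(z)\ge s\}.$$
The minimum exists because $\{z\in\Delta:\langle z,e\rangle\le c\}$ is a compact subset of $\Delta_e$ for $c<c_e$. The function $\varphi$ is bounded and nondecreasing on $(s_0,\infty)$. So we can fix $s$ at which $\sigma=\varphi'(s)$ exists and $0\le\sigma<\varepsilon$.

Let $L=\{z\in\Delta:\langle z,e\rangle=\varphi(s)\}$ and $Z=L\cap\{v\ge s\}$. The set $Z$ is compact and nonempty, and it omits the endpoints of the segment $L$. We have $v=s$ on $Z$, since otherwise moving towards $0$ would contradict the definition of $\varphi(s)$. Let $z^*$ be the first point of $Z$ along $L$, and put $x^*=u(z^*)$.

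Write $h_\tau=g-\kappa\tau\,\mathrm{id}$. Choose a closed disc $\overline D\subset u(\operatorname{int}\Delta_e)$, centred at $x^*$, on which $h_\sigma$ is injective. Apply Lemma 4 to $h_\sigma$ and $h_\tau$. It gives $\theta_0>0$ such that, for all $\tau$ near $\sigma$, there is a path $\gamma_\tau:[-\theta_0,\theta_0]\to D$ with
$$\gamma_\tau(0)=x^*,\qquad h_\tau(\gamma_\tau(\theta))=h_\tau(x^*)+\theta e^\perp.$$
Since $h_\sigma$ is injective on $\overline D$, we have $\gamma_\tau\to\gamma_\sigma$ as $\tau\to\sigma$.

Take the scalar product with $e$. At $z=g(\gamma_\tau(\theta))$ this gives
$$\langle z,e\rangle-\varphi(s)=\tau\,(v(z)-s).\tag{10}$$
If $v(z)>s_0$, then $\langle z,e\rangle\ge\varphi(v(z))$, and therefore
$$\varphi(v(z))-\varphi(s)\le\tau\,(v(z)-s).$$
For $\tau<\sigma$, this excludes all values of $v(z)$ slightly larger than $s$. By connectedness, $v\le s$ along $g\circ\gamma_\tau$. In the same way, $v\ge s$ along $g\circ\gamma_\tau$ for $\tau>\sigma$.

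Letting $\tau\to\sigma$ from both sides, we find that $v=s$ along $g\circ\gamma_\sigma$. By (10), $g\circ\gamma_\sigma$ is an injective path in $Z$, and it passes through $z^*$ at $\theta=0$. This contradicts the choice of $z^*$.

**Step 2. An orientation obstruction.**

For $e\in\mathcal E$ choose $z_e\in F$ with $\langle z_e,e\rangle=c_e$. Then $[0,z_e)\subset\Delta_e$, and $\Gamma_e=u([0,z_e))$ is a simple curve from $0$ to infinity. By Step 1 it stays in a strip parallel to $e^\perp$. So it has asymptotic direction $e^\perp$ or $-e^\perp$.

Choose $e_1,e_2,e_3\in\mathcal E$, in counterclockwise order along the arc, for which this sign is the same. The three asymptotic directions are then distinct and in counterclockwise cyclic order.

Write $z_i=z_{e_i}$. These points lie on distinct rays from $0$, since $z_i$ is the first point of its ray outside $\Sigma$ and the three curves are distinct. For $i<j$, the minimizing property of $z_i$ and $z_j$ gives
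$$\det(e_i,e_j)\det(z_i,z_j)=\langle z_i,e_i\rangle\langle z_j,e_j\rangle-\langle z_j,e_i\rangle\langle z_i,e_j\rangle\le0.$$
So the three segments $[0,z_i)$ leave $0$ in clockwise cyclic order. As $u$ is a sense-preserving embedding, the curves $\Gamma_{e_i}$ also leave $0$ in clockwise order, and they meet only at $0$. By the Jordan curve theorem, they must reach infinity in that same cyclic order. This is a contradiction.

Hence every $\Sigma_p$ is convex, and (9) completes the proof. ∎

### Proof of the global assertions of Theorem 1

We already know that $f$ is a local homeomorphism. By Lemma 5, in cases (a) and (c) it suffices to show that $f_\lambda$ is injective for each $\lambda>0$.

(a) By Theorem 2, we may apply Theorem 3 to $g=f_\lambda$ with $\varepsilon=\lambda$.

(b) For $n\ge3$, a quasiregular local homeomorphism of $\mathbb R^n$ is injective by Zorich's theorem [Z]. For $n=2$, use (a). A quasiconformal embedding of $\mathbb R^n$ into itself is surjective.

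(c) We use the classical Hadamard argument. Let $g=f_\lambda$ and $\Phi(x)=\int_{R_0}^{\max(|x|,R_0)}\omega$. By Lemma 6 and (8),
$$|\nabla(\Phi\circ u_p)|\le\sqrt2/\lambda\quad\text{a.e. in }\Sigma_p.$$
So $\Phi\circ u_p$ is bounded on each segment $[g(p),z)\subset\Sigma_p$. Since $\Phi(x)\to\infty$ as $|x|\to\infty$, the map $u_p$ is bounded there too. Hence $\Sigma_p=\mathbb R^n$ for every $p$, and (9) applies. ∎

## 7. Examples

**Theorem 2 is sharp in the plane.** Let $f(z)=z^2$. Its differential has no negative eigenvalue off the negative real axis, yet $f_\lambda$ branches at $-\lambda/2$. For $q>2$,
$$E_q(Df+\lambda I)=|2z+\lambda|^{2-q}\le|2\operatorname{Im}z|^{2-q}.$$
Thus (R1) holds with any $q\in(2,3)$ in place of $3$, and (R2) holds with any $q\in(2,4)$ in place of $4$. At the exponents $3$ and $4$ themselves, the respective functions are locally in weak $L^1$.

For this map $K_I=1$ and $\delta=\cos\arg z$, so $(1+\delta)^{-\alpha}\in L^1_{\rm loc}$ for all $\alpha<1/2$. The best power of $1+\delta$ in (1) for $n=2$ therefore lies in $[1/2,1]$.

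**The integrability in (1) cannot be lowered.** Consider Ball's map $f(x',x_n)=(x',\epsilon|x'|x_n)$ on the unit ball, where $0<\epsilon<1$. It satisfies $Df\in\mathcal M_n(-\epsilon)$ a.e. [KO, Example 18]. It is Lipschitz with Jacobian $\epsilon|x'|$, so $K_I\le C|x'|^{1-n}\in L^p$ for all $p<1$. However, it collapses a segment.

**Condition (1) can hold while the uniform inclusion fails on every open set.** Choose a measurable $\beta:\mathbb R\to(0,1]$ such that $\beta^{-2}$ is locally integrable but essentially unbounded on every interval. Let
$$f(x_1,x_2)=\Big(-x_1-x_2,\ \int_0^{x_1}\beta\,dt-x_2\Big).$$
Then $\|Df\|\le2$ and $\det Df=1+\beta$, so $f$ is quasiregular. Moreover,
$$\det(\xi,Df\,\xi)=\beta\xi_1^2+\xi_2^2\ge\beta|\xi|^2.$$
Hence $Df\in\mathcal M_2(-1+\beta^2/8)$, and (1) holds. For $\xi=(1,0)$, the cosine of the angle between $\xi$ and $Df\,\xi$ is $-(1+\beta^2)^{-1/2}$. So no constant $\delta>-1$ works on any open set.
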